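\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\cores}{\operatorname{cor}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title[Groups with at most $2$ characters of each degree]{A simpler proof that
the Baby Monster is the largest group with at most $2$ irreducible characters of
each degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

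\keywords{Brauer's Problem 1, character degrees, Clifford theory}
\subjclass[2020]{Primary 20C15}

\begin{abstract}
Mart\'inez Madrid determined the finite groups in which no character degree
occurs three times, and deduced that the Baby Monster is the largest of them. We
prove his classification by a single induction. Apart from consulting published
tables, it requires no machine computation.
\end{abstract}

\maketitle

\section{Introduction}

The complex group algebra of a finite group is determined by the degrees of the
irreducible characters, counted with multiplicity. Brauer's Problem~1
\cite{Brauer} therefore asks which multisets of degrees occur. Let $m(G)$ be the
largest number of irreducible characters of $G$ that share a degree. Moret\'o
\cite{Moreto} and Craven \cite{Craven1} showed that $|G|$ is bounded in terms of
$m(G)$, and only the trivial group has $m(G)=1$ (see \cite{BCH}). The sharp bound
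for $m(G)=2$ was conjectured by Moret\'o and proved by Mart\'inez Madrid
\cite{MM}.

\begin{thmA}
If $G$ is a finite group and $m(G)=2$, then $|G|$ is at most the order of the
Baby Monster $B$.
\end{thmA}

It is a consequence of his classification, which we prove in full. We write
$\Sigma_n$ for the symmetric group and otherwise use the notation of
\cite{ATLAS}.

\begin{thmB}
Every finite group $G\neq1$ with $m(G)\leq2$ belongs to the following list $\LL$:
\begin{gather*}
C_2,\ \Sigma_3,\ D_{10},\ \Sigma_4;\\
A_5,\ \Sigma_5,\ A_6,\ A_7,\ \Sigma_8,\ A_9,\ A_{10},\ \Sigma_{10},\ A_{16},\
L_2(7),\ L_2(11),\ L_3(3).2,\ U_3(5).2,\\
M_{12}.2,\ M_{22},\ J_2,\ J_2.2,\ McL,\ Th,\ Co_1,\ Fi_{24}',\ B;\\
\SL(2,5),\ 11^2{:}\SL(2,5),\ 2^4{:}A_6,\ 2^4{:}A_7.
\end{gather*}
\end{thmB}

The main difficulty is to exclude further extensions $V.H$, where $H\in\LL$ and
$V$ is an irreducible module. In \cite{MM}, the only earlier proof we know, this
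is done by searching the libraries of small groups and of perfect groups,
computing cohomology groups, and constructing extensions and their character
degrees by computer. Related classifications appear in \cite{DNT} and
\cite{BCDNT}, and the corresponding step of \cite{BCDNT} is also computational.

We never construct an extension. Instead we apply the inductive hypothesis to
stabilizers as well as to quotients: if $\lambda\in\Irr(V)$ extends to its
inertia group, then its stabilizer in $H$ is trivial or lies in $\LL$. In nearly
every case one well-chosen $\lambda$ excludes all extensions at once, split or
not. We also shorten the treatment of a non-abelian minimal normal subgroup by
looking at only two of its simple factors. The proof has four steps, which
exclude a minimal counterexample $G$ of each of the following kinds.

\begin{itemize}
\item \underline{First step:} $G$ is solvable.
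\item \underline{Second step:} $G$ is almost simple.
\item \underline{Third step:} All minimal normal subgroups of $G$ are abelian.
\item \underline{Fourth step:} $G$ has a non-abelian minimal normal subgroup.
\end{itemize}

We claim no simplification of the second step. As in \cite{MM}, theorems of
Trefethen and Craven (the latter computer-assisted) reduce it to reading the
degrees in finitely many published character tables. The outcome of that reading
is recorded in \cite{MM}, and we have not repeated it by machine. The other steps
use no result of \cite{MM}, but they do borrow ideas from it.
Lemmas~\ref{basic}(c) and~\ref{stab} are versions of its two methods for bounding
a module. The orbit count for $\SL(2,5)$ is taken from it, and so are the
diagonal characters and the degrees $36$ and $126$ in Section~\ref{final}.

Character degrees, Schur multipliers and subgroups of particular groups are
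quoted from \cite{ATLAS}. Our reference for character theory is \cite{Isaacs}.

\section{Structure of a minimal counterexample}

Throughout, $G$ is a counterexample to Theorem B of least order. Every group in
$\LL$ has even order and has two irreducible characters of equal degree.

\begin{lem}\label{basic}\leavevmode
\begin{itemize}
\item[(a)] If $1\neq N\trianglelefteq G$, then $G/N$ is trivial or lies in $\LL$.
\item[(b)] If $\chi\in\Irr(G)$, then $|\Q(\chi):\Q|\leq2$.
\item[(c)] If $P\trianglelefteq G$ is abelian, then $|P|<\frac{10}{3}|G:P|$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) holds by minimality, since $m(G/N)\leq m(G)$. Part (b) holds because
Galois conjugates have equal degrees. In (c), every degree divides $h=|G:P|$ by
It\^o's theorem, so
$h|P|=\sum_\chi\chi(1)^2\leq2\sum_{k\mid h}(h/k)^2<\pi^2h^2/3$.
\end{proof}

Let $1\neq N\trianglelefteq G$ and $H=G/N$. For $\theta\in\Irr(N)$, let
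$G_\theta$ be the inertia group and $H_\theta=G_\theta/N$. We call $\theta$
\emph{good} if it extends to $G_\theta$.

\begin{lem}\label{stab}
If $\theta$ is good, then the irreducible characters of $G$ over $\theta$ have
degrees $\theta(1)|H:H_\theta|\psi(1)$, one for each $\psi\in\Irr(H_\theta)$, and
$H_\theta$ is trivial or lies in $\LL$. Among the orbits of good linear
characters, including $\{1_N\}$, at most two are regular, and no two have
isomorphic non-trivial stabilizers.
\end{lem}

\begin{proof}
The degrees are given by Gallagher's theorem and the Clifford correspondence.
Hence $m(H_\theta)\leq2$, and minimality applies. Three regular orbits would give
three characters of degree $|H|$. Two orbits with isomorphic stabilizers in $\LL$
would give four characters of one degree.
\end{proof}

Now let $P$ be an abelian normal $p$-subgroup, let $H=G/P$, and let
$e\in H^2(H,P)$ be the class of the extension. Write $M(X)=H^2(X,\C^\times)$. If
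$X\leq H$ fixes $\lambda\in\Irr(P)$, put
\[
\omega_X(\lambda)=\lambda_*(e|_X)\in M(X).
\]
This class is trivial exactly when $\lambda$ extends to the preimage of $X$. It
is multiplicative in $\lambda$, so it has $p$-power order, and it is compatible
with restriction and conjugation. The next lemma makes it vanish without any
knowledge of $e$. We count the four-group as dihedral.

\begin{lem}\label{good}
A character $\lambda\in\Irr(P)$ is good in each of the following cases.
\begin{itemize}
\item[(a)] $H_\lambda$ has a subgroup $X$ of $p'$-index with $p\nmid|M(X)|$. In
particular, this holds if the Sylow $p$-subgroups of $H_\lambda$ are cyclic,
quaternion or semidihedral.
\item[(b)] $p=2$, the Sylow $2$-subgroups of $H$ are dihedral, $|M(H)|$ is even,
$1_P$ is the only $H$-invariant member of $\Irr(P)$, and $|H:H_\lambda|$ is odd.
\end{itemize}
\end{lem}

\begin{proof}
Restriction to a subgroup of $p'$-index is injective on the $p$-part of
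$M(H_\lambda)$. This proves (a), and reduces (b) to showing that
$\omega_D(\lambda)=1$ for a Sylow $2$-subgroup $D$ of $H_\lambda$.

Restriction to $D$ followed by corestriction raises the elements of $M(H)$ to the
odd power $|H:D|$. So $\cores\colon M(D)\to M(H)$ is non-trivial, and it is
injective because $|M(D)|=2$. Let $\nu=\prod_h\lambda^h$, where $h$ runs over a
right transversal of $D$ in $H$. Then $\nu$ is $H$-invariant, so $\nu=1_P$. The
projection formula \cite[V.3.8]{Brown} gives
$\cores\omega_D(\lambda)=\omega_H(\nu)=1$.
\end{proof}

Whenever $V$ denotes an abelian minimal normal subgroup of $G$, we let $p$ be the
prime dividing $|V|$, and put $H=G/V$ and $U=\Irr(V)$. Thus $U$ is an irreducible
$\F_pH$-module.

\section{The solvable case}

\begin{prop}\label{solvable}
$G$ is not solvable.
\end{prop}

\begin{proof}
Suppose that it is, and let $V$ be a minimal normal subgroup. Then $H$ is $1$,
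$C_2$, $\Sigma_3$, $D_{10}$ or $\Sigma_4$. By Lemma~\ref{good}(a), all members of
$U$ are good unless $H=\Sigma_4$ and $p=2$. We apply Lemma~\ref{stab}.

If $H=1$, then $G=C_2$. If $H=C_2$, then $U\setminus\{1\}$ consists of one or two
regular orbits, so $G$ is $\Sigma_3$ or $D_{10}$.

Let $H$ be $\Sigma_3$ or $D_{10}$, and let $t\in H$ be an involution. The
stabilizers of non-principal characters have order at most $2$. So $C_U(H')=1$,
and $|U|=|C_U(t)|^2$ by \cite[Theorem 15.16]{Isaacs}. As $\langle t\rangle$ is
self-normalizing, distinct non-principal fixed points of $t$ lie in distinct
orbits. There is therefore only one, so $|V|=4$ and $G=\Sigma_4$.

Let $H=\Sigma_4$ with $p$ odd. The stabilizers of non-principal characters are
$\Sigma_3$, $C_2$ or $1$. So $|U|=1+4a+12b+24c\leq65$, where $a,b\leq1$ and
$c\leq2$. The module is faithful, so its dimension is at least $3$. Thus
$|U|=27$, which is not $1$ modulo $4$.

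Let $H=\Sigma_4$ with $p=2$. If $V$ is central, its non-principal character is
not good, by Lemma~\ref{stab}. Then $G$ is a Schur cover of $\Sigma_4$ and has
three characters of degree $2$. Otherwise a Sylow $2$-subgroup fixes some
$\lambda\neq1$, which is good by Lemma~\ref{good}(b). But
$H_\lambda=D_8\notin\LL$.
\end{proof}

\section{Groups with a unique non-abelian composition factor}

\subsection{Almost simple case}

We quote two results.

\begin{thm}[{\cite[Theorem 1.2]{Trefethen}}]\label{Tr}
If $|\Q(\chi):\Q|\leq2$ for all $\chi\in\Irr(X)$, then each non-abelian
composition factor of the finite group $X$ is alternating or belongs to an
explicit finite list.
\end{thm}

\begin{thm}[{\cite[Theorem 3.2]{Craven2}}]\label{Cr}
If $n\geq11$, then $m(\Sigma_n)\geq4$. If $n\geq13$ and $n\neq16$, then
$m(A_n)\geq3$.
\end{thm}

\begin{prop}\label{almost}
$G$ is not almost simple.
\end{prop}

\begin{proof}
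Suppose that $G$ has simple socle $S$. Since $A_{16}\in\LL$, the two theorems and
Lemma~\ref{basic}(b) show that $S$ is $A_n$ with $n\leq12$ or is on Trefethen's
list. The solvable group $G/S$ is $1$, $C_2$, $\Sigma_3$, $D_{10}$ or $\Sigma_4$.

If $S=U_5(4)$, take $x\in S$ of order $41$. By Lemma~\ref{basic}(b), $x$ is
$G$-conjugate to $x^{k^2}$ whenever $41\nmid k$. Since $S$ induces only five
automorphisms on $\langle x\rangle$, the Frattini argument shows that $G/S$ maps
onto $C_4$, which is false.

For each remaining candidate the degrees are given in \cite{ATLAS} or
\cite{CTblLib}, and some degree occurs three times unless the group is in $\LL$.
This is the reading of tables mentioned in the introduction.
\end{proof}

\subsection{Almost simple groups over minimal normal subgroups}

For the rest of this section, assume that all minimal normal subgroups of $G$ are
abelian, and let $V$ be one of them. In this subsection $H\in\LL$ is almost
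simple with socle $S$, so $|H:S|\leq2$.

\begin{lem}\label{central}
$S$ acts non-trivially on $V$.
\end{lem}

\begin{proof}
Otherwise $|V|=p$. The preimage of $S$ is not $V\times S$, by our assumption on
minimal normal subgroups. Hence it is quasisimple, $p$ divides $|M(S)|$, and
$p\leq3$.

Let $p=3$ and $1\neq\lambda\in U$. If $H=U_3(5).2$, then $G_\lambda=3.U_3(5)$ has
three characters of degree $48$ over $\lambda$. Otherwise $H$ is $A_6$, $A_7$,
$M_{22}$, $McL$ or $Fi_{24}'$, and $V$ is central. Take $x\in G$ of order $5$,
$7$, $7$, $7$ or $23$ respectively. Some generator $y$ of $\langle x\rangle$ is
not conjugate to $x$. Each $\chi\in\Irr(G|\lambda)$ has
$\Q(\chi)=\Q(\sqrt{-3})$ by Lemma~\ref{basic}(b), so $\chi(x)$ is rational and
equals $\chi(y)$. These characters span the class functions $f$ with
$f(gz)=f(g)\lambda(z)$ for all $z\in V$. One such function is given by
$f(x^gz)=\lambda(z)$ and $f=0$ elsewhere. It has $f(x)\neq f(y)$, a
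contradiction.

So $p=2$ and $G$ is a double cover of $H$. Here $H\neq A_5$, since
$\SL(2,5)\in\LL$. The following degrees occur at least three times in $G$,
whichever double cover is taken.
\[
\begin{array}{c|cccccccc}
H&\Sigma_5&A_6&A_7&\Sigma_8&A_9&A_{10}&\Sigma_{10}&A_{16}\\ \hline
\text{degree}&4&8&14&64&8&384&432&896
\end{array}
\]
\[
\begin{array}{c|ccccccc}
H&L_2(7)&L_2(11)&M_{12}.2&M_{22}&J_2&J_2.2&Co_1\\ \hline
\text{degree}&6&10&120&154&14&336&40370176
\end{array}
\]
Only $A_{16}$ is outside \cite{ATLAS}. Its character labelled by $(13,2,1)$ has
degree $896$. So do the two constituents of the restriction of the spin character
$\langle15,1\rangle$, whose degree is $2^7\cdot14$.

This leaves $G=2.B$. The Monster has a $2$-block whose defect group $D$ is
semidihedral of order $16$ \cite{Landrock}. By Brauer's first main theorem, so
does the centralizer $C$ of the central involution of $D$. As $O_2(C)\leq D$, the
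group $C$ is $2.B$ and not $2^{1+24}.Co_1$. A block with defect group $D$ has
three characters of height $1$, all of one degree \cite{Olsson}. Hence
$m(2.B)\geq3$.
\end{proof}

Lemma~\ref{basic}(c) gives $|U|<\frac{10}{3}|H|$. The non-trivial irreducible
modules of this size can be read from \cite{ATLAS,JLPW}. For $A_{16}$, $Th$,
$Co_1$, $Fi_{24}'$ and $B$ they can be read from \cite{HM}, since $\dim U<114$.
The possibilities are as follows.
\begin{itemize}
\item[(I)] $p=2$ and $H$ is $A_5$, $\Sigma_5$, $L_2(7)$, $L_2(11)$, $A_6$ or
$A_7$. Here $|U|=2^4$ for $A_6$, and $|U|=2^4$ or $2^6$ for $A_7$.
\item[(II)] $H$ is $A_n$ or $\Sigma_n$, and $U$ is the fully deleted permutation
module, possibly tensored with the sign. If $p=2$, then $n\geq8$.
\item[(III)] $U$ is one of the modules in Table~\ref{table}.
\item[(IV)] $(H,|U|)$ is $(L_2(11),3^5)$, $(\Sigma_8,2^8)$, $(M_{12}.2,2^{10})$,
$(J_2,2^{12})$ or $(J_2.2,2^{12})$; or $H=M_{22}$ and $U$ is dual to the module
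in Table~\ref{table}.
\end{itemize}

\begin{table}[ht]
\caption{Modules, described over $S$, with a stabilizer $K=H_\lambda$ outside $\LL$}
\label{table}
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|p{2.2cm}|p{4.1cm}|p{3.7cm}|p{3.1cm}|}
\hline
&$H$&$U$&$\lambda$&$K$\\ \hline
1&$L_2(q)$, \mbox{$q=7,9,11$}&$q^3$, natural for $\Omega_3(q)$&$\lambda^\perp$ anisotropic&$C_{(q+1)/2}$\\ \hline
2&$\Sigma_8$&$2^{14}=\mathfrak{sl}_4(2)/\text{scalars}$&characteristic polynomial $t(t^3+t+1)$&$K\cap S=C_7$\\ \hline
3&$U_3(5).2$&$5^8=\mathfrak{su}_3(5)$&irreducible characteristic polynomial&$K\cap S=C_7$\\ \hline
4&$L_3(3).2$&$3^7$&fixed by $C_{13}$&$C_{13}\leq K\leq13{:}6$\\ \hline
5&$L_3(3).2$&$3^6$, natural plus dual&$(w,f)$ with $f(w)=1$&$K\cap S=\SL(2,3)$\\ \hline
6&$L_3(3).2$&$2^{12}$, even subsets of the projective plane&complement of a point&$3^2{:}\GL(2,3)$\\ \hline
7&$A_9$, $A_{10}$, $\Sigma_{10}$&spin modules $2^8$, $2^{16}$, $2^{16}$&fixed by $L_2(8){:}3$&$L_2(8){:}3$\\ \hline
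8&$M_{22}$&$2^{10}$, Golay codewords avoiding two given points&a dodecad&$M_{10}$\\ \hline
9&$McL$&$2^{22}$&fixed by $U_3(5)$&$U_3(5)$\\ \hline
10&$Co_1$&$2^{24}$, Leech lattice modulo $2$&a minimal vector&$Co_2$\\ \hline
\end{tabular}
\end{table}

\begin{prop}\label{modules}
$H$ is not almost simple.
\end{prop}

\begin{proof}
We go through the four cases, writing $K=H_\lambda$.

\smallskip\noindent\underline{Case (I).}
Take $\lambda\neq1$ fixed by a Sylow $2$-subgroup. It is good by
Lemma~\ref{good}(b), so $K$ is a proper subgroup of odd index that lies in $\LL$.
The group $A_5$ has no such subgroup. If $H$ is $\Sigma_5$ or $L_2(7)$, then
$K=\Sigma_4$. This gives two characters of degree $5$ or $7$ respectively, and
$H$ has a third.

If $H=L_2(11)$, then $K=A_5$. So $U$ is a quotient of the permutation module on
$11$ points, and is the module of even subsets. The stabilizer of a pair has odd
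index and order $12$, but no group in $\LL$ has order $12$.

If $H=A_7$ and $|U|=2^6$, then $U$ is the module of even subsets of seven points,
and we may choose $K=A_6$. This gives two characters of degree $35$, and $A_7$
has a third.

Finally, let $|V|=2^4$ and $H=A_6$ or $A_7$. Since $H^2(A_6,V)=0$ \cite{KP} and
$|A_7:A_6|$ is odd, $G$ splits over $V$. So $G\in\LL$.

\smallskip\noindent\underline{Case (II), $p$ odd.}
For $H=A_5$ or $A_6$, take $\lambda=(1,-1,0,\dots,0)$. Then $K$ is $C_3$ or
$A_4$, contrary to Lemmas~\ref{good}(a) and~\ref{stab}.

Otherwise $n\neq6$, and we take $\lambda=(1,1,-1,-1,0,\dots,0)$. The stabilizer
of $\{\pm\lambda\}$ in $\Sigma_n$ is $D_8\times\Sigma_{n-4}$. This remains true
modulo constant vectors when $p\mid n$, because only the entry $0$ occurs $n-4$
times. Hence $K/A_{n-4}$ is a group of order $4$ or $8$, and $K\notin\LL$. On the
other hand, $K$ contains
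$(\langle(12)\rangle\times\Sigma_{n-4})\cap A_n\cong\Sigma_{n-4}$ with $2$-power
index, and $M(\Sigma_{n-4})$ is a $2$-group. So $\lambda$ is good, a
contradiction.

\smallskip\noindent\underline{Case (II), $p=2$.}
Let $\lambda$ and $\mu$ correspond to the subsets $\{1,2\}$ and $\{1,7\}$. Then
$K$ is $\Sigma_2\times\Sigma_{n-2}$ if $H=\Sigma_n$, and is isomorphic to
$\Sigma_{n-2}$ if $H=A_n$. We claim that $\lambda$ is good.

Let $E=K\cap\langle(12),(34),(56)\rangle$. Let $x,y\in G$ map to elements of $E$
such that $x$ swaps $1$ and $2$, and $y$ fixes them. Then $\lambda=\mu\mu^x$,
$\mu^y=\mu$ and $x^2\in V$, so
\[
\lambda([x,y])=\mu([x,y]^x[x,y])=\mu([x^2,y])=1.
\]
By bilinearity, the preimage of $E$ is abelian modulo $\ker\lambda$.

Now $K$ is a Coxeter group, and each commuting pair of Coxeter generators is
conjugate into $E$. In the extension of $K$ by $\C^\times$ with class
$\omega_K(\lambda)$, lift the generators to involutions. The commuting relations
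hold by the last paragraph. The relations $(st)^3=1$ hold up to sign, and we
correct them by changing the signs of the lifts in turn along the diagram. So
this extension splits, which proves the claim.

Thus $K\in\LL$, which forces $H=A_{10}$ and $K\cong\Sigma_8$. This gives two
characters of degree $45\cdot7=315$, and $A_{10}$ has a third.

\smallskip\noindent\underline{Case (III).}
In each row of the table $1\neq K\notin\LL$, and $\lambda$ is good by
Lemma~\ref{good}(a). Indeed, the Sylow $p$-subgroups of $K$ are cyclic in rows
1--5 and semidihedral in rows 6 and 8, while $L_2(8)$, $U_3(5)$ and $Co_2$ have
multipliers of odd order. This contradicts Lemma~\ref{stab}.

It remains to justify the stabilizers. Rows 1, 5, 8 and 10 are standard. In rows
2 and 3, $K\cap S$ comes from the centralizer of the matrix, of order $7$ in
$\GL(4,2)\cong A_8$ and $21$ in $\mathrm{SU}_3(5)$. (In row 2, adding the
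identity changes the characteristic polynomial.) In row 4, $\lambda$ exists
because $13\nmid3^7-1$, and a subgroup of $H$ that contains $C_{13}$ but not $S$
normalizes $C_{13}$. In row 6, $K\leq S$ because $H\setminus S$ interchanges
points and lines.

In row 7, each spin module of $A_9$ has an orbit of length $120$ with stabilizer
$L_2(8){:}3$ (see \cite{Liebeck}). These two modules are the composition factors
of the restriction of $2^{16}$ to $A_9$, so one of them is a submodule. In all
cases we can thus arrange that $K\cap A_9=L_2(8){:}3$. If $K$ were transitive on
ten points, it would be primitive and contain a $7$-cycle, and so contain
$A_{10}$ by Jordan's theorem. Hence $K\leq\Sigma_9$, where $L_2(8){:}3$ is
self-normalizing.

In row 9, $U$ is the reduction modulo $2$ of an integral representation of degree
$22$. The maximal subgroup $U_3(5)$ has no non-principal irreducible character of
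degree $22$ or of degree less than $20$. So it fixes a primitive lattice vector.

\smallskip\noindent\underline{Case (IV).}
Let $H=L_2(11)$. All members of $U$ are good, so the stabilizers of non-principal
characters are among $A_5$, $D_{10}$, $\Sigma_3$, $C_2$ and $1$. The last two
have index greater than $243$. Lemma~\ref{stab} now gives
$243\leq1+11+66+110$, which is false.

Let $H=\Sigma_8$. Over $A_8\cong\GL(4,2)$, the module $U$ is the sum of the
natural module and its dual. The pairs $(w,f)$ with $f(w)=1$ form the only
$A_8$-orbit of length $120$, so for such a pair $K=\PGL(2,7)$. Here $|M(K)|=2$.
The group $K$ has three characters of degree $6$, and a Schur cover of $K$ has
four faithful ones. So $m(G)\geq3$ for either value of $\omega_K(\lambda)$.

Let $H=M_{12}.2$. Over $M_{12}$, the module $U$ consists of the even subsets of
twelve points modulo complementation. A pair has stabilizer
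$K=M_{10}{:}2\cong\Aut(A_6)$, since $H$ fuses the two classes of such subgroups
of $M_{12}$. The Sylow $2$-subgroups of $M_{10}$ are semidihedral, so $\lambda$
extends to a character $\nu$ of the preimage of $A_6$. This extension is unique,
hence $K$-invariant. The character $\psi\in\Irr(A_6)$ of degree $10$ is
$K$-invariant but does not extend to $K$. Thus the obstructions to extending
$\nu$ and $\nu\psi$ to $G_\lambda$ are different elements of
$M(K/A_6)=M(2^2)\cong C_2$. One of the two characters therefore has four
extensions, and $m(G)\geq4$.

Let $S=J_2$, so that $U=\F_4^6$ over $S$. Some $1$-space $\F_4\lambda$ has
stabilizer $A_4\times A_5$ in $S$ (see \cite{Liebeck}). An element $c\in A_4$ of
order $3$ has Brauer character value $-3$, so it fixes no non-zero vector. Hence
$X=K\cap S=2^2\times A_5$ and $\lambda\lambda^c\lambda^{c^2}=1$. As $c$ acts
trivially on $M(X)=M(2^2)\times M(A_5)$, we get $\omega_X(\lambda)^3=1$, and so
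$\omega_X(\lambda)=1$. The preimage of $X$ therefore has eight characters of
degree $3$ over $\lambda$. Its index in $G_\lambda$ is at most $2$, so
$G_\lambda$ has three characters over $\lambda$ of degree $3$ or three of degree
$6$.

Let $H=M_{22}$. The orbits on $U\setminus\{1\}$ have lengths $22$, $231$ and
$770$. The last corresponds to the partitions of hexads into two triples, and has
stabilizer $K=2^4{:}(3^2{:}4)$, where $3^2$ fixes no non-trivial element of
$2^4$. Let $R$ be the preimage of $2^4$. By coprime action
\cite[Theorem 13.31 and Problem 13.10]{Isaacs}, exactly one
$\theta\in\Irr(R|\lambda)$ is fixed by $3^2$. So $\theta$ is
$G_\lambda$-invariant. As $R$ is a $2$-group and $3^2{:}4$ has cyclic Sylow
$2$-subgroups, $\theta$ extends to $G_\lambda$
\cite[Corollaries 8.16, 11.22 and 11.31]{Isaacs}. It has four extensions, and
$m(G)\geq4$.
\end{proof}

\subsection{The remaining cases}

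\begin{prop}\label{remaining}
$H$ is none of $\SL(2,5)$, $11^2{:}\SL(2,5)$, $2^4{:}A_6$ and $2^4{:}A_7$.
\end{prop}

\begin{proof}
Let $H=\SL(2,5)$. All members of $U$ are good, and the centre is the only proper
subgroup of $H$ in $\LL$. So $|U|=1+60a+120b$ with $a\leq1$ and $b\leq2$, and $H$
acts non-trivially. As $H$ is perfect, $|U|$ is not a prime. Hence $|U|=121$ and
$G=11^2{:}\SL(2,5)\in\LL$.

In the other cases write $H=Q{:}L$, where $Q$ is $11^2$ or $2^4$, and let $P$ be
the preimage of $Q$. The group $L$ is transitive on $\Irr(Q)\setminus\{1\}$.

Suppose that $p\nmid|Q|$. If $Q$ acts non-trivially on $V$, then
$\dim V\geq|Q|-1$ by Clifford's theorem, contrary to Lemma~\ref{basic}(c). So
$P=V\times Q_1$ with $Q_1\trianglelefteq G$. But then $G/Q_1=V.L$ is not in
$\LL$. Hence $P$ is a $p$-group, $V\leq Z(P)$, and $P'$ is $1$ or $V$.

Let $p=11$. Since $|P|\geq11^3>\frac{10}{3}|L|$, the group $P$ is not abelian. So
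$V=P'$ is generated by one commutator. It has order $11$, and it is central
because $H$ is perfect. This contradicts Lemma~\ref{basic}(b).

Let $p=2$, and view $A_6\leq L\leq\GL(Q)\cong A_8$, with $A_6$ fixing the points
$7$ and $8$. Suppose that $P'=V$. Each $\lambda\in U$ defines a quadratic form
$xV\mapsto\lambda(x^2)$ on $Q$, with polar form $\lambda([x,y])$. Taking polar
forms embeds $U$ in the module of alternating forms on $Q$, which is the
$A_8$-module of even subsets of eight points modulo complementation. Every
non-zero $A_6$-submodule of it contains $\{7,8\}$: any other non-zero element,
added to a suitable translate, gives a pair in $\{1,\dots,6\}$, and three such
pairs add up to $\{1,\dots,6\}$. So $A_6$ fixes some $\lambda\neq1$. The
corresponding quadratic form has a non-zero singular vector, as $\dim Q>2$, and
$A_6$ is transitive on $Q\setminus\{1\}$. So the form and its polar form vanish,
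a contradiction.

Thus $P$ is abelian, and we let $L$ act on $\Irr(P)$. No $\mu\neq1$ is invariant,
because $G/\ker\mu$ would be a proper quotient of $G$ outside $\LL$. Let
$g\in A_6$ have order $4$. Up to an automorphism of $A_6$, the module $\Irr(Q)$
consists of the even subsets of six points modulo complementation, and
$g=(1234)(56)$. Since $1+g+g^2+g^3$ maps $\{1,5\}$ to $\{1,2,3,4\}\neq0$, this
module is free over $\F_2\langle g\rangle$. So $H^1(\langle g\rangle,\Irr(Q))=0$,
and a non-principal fixed point of $g$ in $U$ lifts to a fixed point
$\mu\in\Irr(P)$.

A Sylow $2$-subgroup of $L_\mu$ is $C_4$ or $D_8$, so $\mu$ is good by
Lemma~\ref{good}. Thus $L_\mu$ is a proper subgroup of $L$ that lies in $\LL$ and
contains $g$. We list the possibilities, each with a degree that occurs twice
over $\mu$.
\[
\begin{array}{c|ccccc}
(L,L_\mu)&(A_6,\Sigma_4)&(A_7,\Sigma_4)&(A_7,\Sigma_5)&(A_7,L_2(7))&(A_7,A_6)\\ \hline
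\text{degree}&15&105&105&45&35
\end{array}
\]
Each degree also occurs in $H$. Indeed, $A_7$ has a character of degree $35$, and
the non-principal characters of $Q$ have stabilizer $\Sigma_4$ in $A_6$ and
$L_2(7)$ in $A_7$. As $\mu_V\neq1$, we obtain $m(G)\geq3$.
\end{proof}

\section{Proof of Theorem B}\label{final}

By Propositions~\ref{solvable}, \ref{modules} and~\ref{remaining}, $G$ has a
minimal normal subgroup $N=S_1\times\dots\times S_n$, where the $S_i$ are
isomorphic to a non-abelian simple group $S$. By Proposition~\ref{almost},
$G\neq S$. So $m(S)\geq2$ by minimality, and there are distinct
$\phi,\phi'\in\Irr(S)$ of the same degree. There is also a non-principal
$\alpha\in\Irr(S)$ that extends to $\Aut(S)$ \cite[Theorems 2--4]{BCLP}.

Let $R$ be a product of some of the $S_i$, and let $X_R=N_G(R)/C_G(R)$. Call an
irreducible character of $X_R$ \emph{full} if its constituents on $R$ are
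non-principal on every simple factor. Then
\begin{equation}\label{full}
X_R\text{ has at most two full characters of each degree.}
\end{equation}
To see this, inflate a full character to $N_G(R)$. It lies over some
$\theta\in\Irr(N)$ that is non-principal exactly on the factors of $R$. Any
element of $G$ that carries one such $\theta$ to another normalizes $R$. So, by
the Clifford correspondence, distinct full characters induce to distinct
irreducible characters of $G$.

\smallskip\noindent\underline{One factor.}
Let $A=X_{S_1}$, an almost simple group whose full characters are the faithful
ones. By \eqref{full} and Gallagher's theorem applied to $\alpha$, we have
$m(A/S)\leq2$. So $A/S$ is $1$, $C_2$, $\Sigma_3$, $D_{10}$ or $\Sigma_4$. Its
degrees are at most $3$, and $3$ occurs only for $\Sigma_4$. A faithful character
of $A$ has degree at least $3$. Equality requires $S$ to be $A_5$ or $L_2(7)$
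\cite{Blichfeldt}, and then $|A:S|\leq2$. So faithful and non-faithful characters
of $A$ never share a degree, and $m(A)\leq2$. Since $G$ is not almost simple,
$|A|<|G|$. Hence $A\in\LL$ and $|A:S|\leq2$.

\smallskip\noindent\underline{Two factors.}
Suppose that $n>1$. The permutation group induced by $G$ on the factors lies in
$\LL$, so it has even order. We may thus assume that some element swaps $S_1$ and
$S_2$. Let $R=S_1S_2$, so that $X_R\leq\Aut(S)\wr C_2$. By the previous
paragraph, $X_R/R$ is a non-trivial $2$-group. The character $\alpha\times\alpha$
extends to $\Aut(S)\wr C_2$, acting on a tensor square. By \eqref{full}, $X_R/R$
has at most two linear characters, so it has order $2$ and $X_R\cong S\wr C_2$.
Now $\phi\times\phi$ and $\phi'\times\phi'$ have two extensions each, contrary to
\eqref{full}.

\smallskip\noindent\underline{The centralizer.}
Thus $N=S$, and $C=C_G(S)\neq1$. If $A=S$, then $G=S\times C$ with $C\in\LL$, and
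$m(G)\geq4$. So $|G:S\times C|=2$. Since $m(A)\leq2$, we may assume that $\phi$
is not $A$-invariant. It is then good, with inertia group $S\times C$. Hence
$C\in\LL$, and $C$ has index $2$ in $G/S\in\LL$. This forces $C$ to be $A_5$,
$A_{10}$ or $J_2$, with $G/S$ almost simple. Interchanging $S$ and $C$ shows that
$S$ is also one of these three groups.

No two $G$-invariant irreducible characters of $S\times C$ have the same degree,
since each has two extensions. This excludes $S\cong C$, by $\alpha\times1$ and
$1\times\alpha$. Denoting characters by their degrees, it also excludes
$A_{10}\times J_2$, by $36\times1$ and $1\times36$, and $A_5\times A_{10}$, by
$4\times9$ and $1\times36$. Finally, let $S\times C\cong A_5\times J_2$. Then
$1\times126$ has two extensions to $G$. A character $3\times21$ is not invariant,
so it induces to a third irreducible character of degree $126$.

This contradiction proves Theorem B. Theorem A follows, since $B$ is the largest
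group in $\LL$. \qed

\begin{thebibliography}{99}

\bibitem{BCH} Y. Berkovich, D. Chillag and M. Herzog, Finite groups in which the
degrees of the nonlinear irreducible characters are distinct, \emph{Proc. Amer.
Math. Soc.} \textbf{115} (1992), 955--959.

\bibitem{BCLP} M. Bianchi, D. Chillag, M. L. Lewis and E. Pacifici, Character
degree graphs that are complete graphs, \emph{Proc. Amer. Math. Soc.}
\textbf{135} (2007), 671--676.

\bibitem{Blichfeldt} H. F. Blichfeldt, \emph{Finite Collineation Groups},
University of Chicago Press, 1917.

\bibitem{Brauer} R. Brauer, Representations of finite groups, in \emph{Lectures
on Modern Mathematics}, Vol.~I, Wiley, 1963, 133--175.

\bibitem{CTblLib} T. Breuer, \emph{The GAP Character Table Library}, version
1.3.10.

\bibitem{BCDNT} T. Breuer, F. Calegari, S. Dolfi, G. Navarro and P. H. Tiep,
Finite groups whose real irreducible representations have unique dimensions,
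arXiv:2407.20854.

\bibitem{Brown} K. S. Brown, \emph{Cohomology of Groups}, Springer, 1982.

\bibitem{ATLAS} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A.
Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{Craven1} D. A. Craven, Symmetric group character degrees and hook
numbers, \emph{Proc. London Math. Soc.} \textbf{96} (2008), 26--50.

\bibitem{Craven2} D. A. Craven, On the irreducible character degrees of symmetric
groups and their multiplicities, arXiv:2410.01726.

\bibitem{DNT} S. Dolfi, G. Navarro and P. H. Tiep, Finite groups whose same
degree characters are Galois conjugate, \emph{Israel J. Math.} \textbf{198}
(2013), 283--331.

\bibitem{HM} G. Hiss and G. Malle, Low-dimensional representations of
quasi-simple groups, \emph{LMS J. Comput. Math.} \textbf{4} (2001), 22--63;
corrigenda, \textbf{5} (2002), 95--126.

\bibitem{Isaacs} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic
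Press, 1976.

\bibitem{JLPW} C. Jansen, K. Lux, R. Parker and R. Wilson, \emph{An Atlas of
Brauer Characters}, Oxford University Press, 1995.

\bibitem{KP} A. S. Kleshchev and A. A. Premet, On second degree cohomology of
symmetric and alternating groups, \emph{Comm. Algebra} \textbf{21} (1993),
583--600, and its corrigendum.

\bibitem{Landrock} P. Landrock, The non-principal $2$-blocks of sporadic simple
groups, \emph{Comm. Algebra} \textbf{6} (1978), 1865--1891.

\bibitem{Liebeck} M. W. Liebeck, The affine permutation groups of rank three,
\emph{Proc. London Math. Soc.} \textbf{54} (1987), 477--516.

\bibitem{MM} J. Mart\'inez Madrid, The Baby Monster is the largest group with at
most $2$ irreducible characters with the same degree, arXiv:2409.03345.

\bibitem{Moreto} A. Moret\'o, Complex group algebras of finite groups: Brauer's
Problem~1, \emph{Adv. Math.} \textbf{208} (2007), 236--248.

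\bibitem{Olsson} J. B. Olsson, On $2$-blocks with quaternion and quasidihedral
defect groups, \emph{J. Algebra} \textbf{36} (1975), 212--241.

\bibitem{Trefethen} S. Trefethen, Non-abelian composition factors of $m$-rational
groups, \emph{J. Algebra} \textbf{485} (2017), 288--309.

\end{thebibliography}

\end{document}
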